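# The dimension-free complexity of non-convex Gibbs sampling in RKHS and in arbitrary norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gradient Langevin dynamics (GLD) approaches the Gibbs measure of a non-convex loss in a reproducing kernel Hilbert space at a dimension-free rate, but it needs a time exponential in the inverse temperature $\beta$. We determine the cost of the best algorithm for this task, up to universal constants in the exponent. For a Gaussian measure tilted by a function whose gradients lie in an arbitrary symmetric convex set $\mathcal G$, the optimal number of queries is $e^{\Theta(D)}$, where $D=\inf_{r>0}\{r^2+\log N(\mathcal G,r)\}$ and $N$ is the covering number. The upper bound is attained by Langevin dynamics with restarts, from stochastic gradients alone. The lower bound holds for all randomized algorithms. For a kernel with eigenvalues $k^{-p}$, the cost is $\exp(\Theta(\beta^{1/(p+1)}))$ for Lipschitz losses and polynomial in $\beta$ for smooth ones. The main tool is a new log-Sobolev inequality, in which the score is charged only for its distance to $\mathcal G$.

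## Introduction

Injecting Gaussian noise into gradient descent is one of the few general ways to obtain global guarantees for a non-convex objective $\mathcal L$. The resulting algorithms, GLD and its stochastic gradient version (Welling and Teh, 2011), discretize the diffusion
$$\mathrm dX(t)=-\nabla\mathcal L(X(t))\,\mathrm dt+\sqrt{2/\beta}\,\mathrm dW(t).\tag{1}$$
Its invariant law $\pi\propto e^{-\beta\mathcal L}$ concentrates near the global minimizers when $\beta$ is large. Raginsky et al. (2017) and Xu et al. (2018) derived finite-time bounds from this fact, with constants exponential in the dimension.

Muzellec, Sato, Massias and Suzuki (2020) removed the dimension when $\mathcal L$ is the sum of a loss and a squared RKHS norm. The corresponding Gibbs measures are also the posteriors of Bayesian inverse problems (Stuart, 2010), and they describe the noisy training of infinitely wide networks (Suzuki, 2020). The analysis of Muzellec et al. requires kernel eigenvalues of order $k^{-2}$ and three derivatives of the loss. In the non-convex case it gives a spectral gap $e^{-O(\beta)}$.

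This exponential is a true feature of (1). By the Arrhenius law, a double well in one coordinate already produces it (Holley et al., 1989; see Brooks and Di Gesù, 2026, for infinite dimension). General bounds for Lipschitz perturbations of a Gaussian measure have the same order, and they use only the largest eigenvalue of the kernel (Aida and Shigekawa, 1994; Fathi et al., 2024).

These results leave open which quantity takes the place of the dimension, and whether $e^{\Theta(\beta)}$ is the cost of the problem or only of the algorithm. We answer both questions.

- We characterize the query complexity of sampling a Lipschitz tilt of a Gaussian measure, for every norm. Its logarithm is of the order of an entropic *effective dimension* $D$. To our knowledge, this is the first such characterization for a general norm or a general kernel.
- We show that Langevin dynamics attains this complexity once it is allowed to restart from a fixed Gaussian mixture. The algorithm uses only stochastic gradients, needs no bound on second derivatives, and has polylogarithmic cost in the accuracy.
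- For eigenvalues $k^{-2}$, the cost falls from $e^{\Theta(\beta)}$ to $e^{\Theta(\beta^{1/3})}$. For $M$-smooth losses with regularization $\lambda$ it falls to $\beta^{\Theta(\sqrt{M/\lambda})}$. Both orders are optimal.
- The upper bounds follow from a dimension-free log-Sobolev inequality modulo a convex set, whose defect has the optimal order.

## 1 Notation and Framework

### 1.1 Notation and background on RKHS

The letters $c,C$ denote positive universal constants that may change from line to line, and $\log_+=\max(\log,0)$. On $\mathbb R^d$ we write $|\cdot|$ for the Euclidean norm, $\gamma_v=\mathcal N(v,I)$ and $\gamma=\gamma_0$. For a Lipschitz function $f$, let $\pi_f\propto e^f\gamma$.

Throughout, $\mathcal G\subset\mathbb R^d$ is compact and convex, with $\mathcal G=-\mathcal G$ and radius $R=\max_{v\in\mathcal G}|v|$. An *$r$-net* is a subset of $\mathcal G$ within distance $r$ of every point of $\mathcal G$. The least size of an $r$-net is $N(\mathcal G,r)$.

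**Definition 1 (Effective dimension).**
$$D(\mathcal G)=\inf_{r>0}\big\{r^2+\log N(\mathcal G,r)\big\}.$$

Since $\mathcal G$ contains a segment of length $2R$, we have $R\le rN(\mathcal G,r)$ for every $r$. Hence $R\le e^{D(\mathcal G)}$.

Our main application is the setting of Muzellec et al. (2020). Let $\mathcal H$ be a Hilbert space with an orthonormal basis $(e_k)_{k\ge1}$ of eigenfunctions of a kernel operator $T_K$. The eigenvalues satisfy $\mu_1\ge\mu_2\ge\dots>0$ and $\sum_k\mu_k<\infty$. The RKHS norm and the objective are
$$\|x\|_{\mathcal H_K}^2=\sum_k\frac{\langle x,e_k\rangle^2}{\mu_k},\qquad \mathcal L(x)=L(x)+\frac\lambda2\|x\|_{\mathcal H_K}^2 .$$
The Gibbs measure is $\pi\propto e^{-\beta L}\nu_\beta$, where $\nu_\beta=\mathcal N(0,T_K/(\beta\lambda))$.

### 1.2 Algorithm: Langevin dynamics with restarts

The target is $\pi_f$, and $g(x)$ denotes a stochastic gradient of $f$ at $x$. Fix an $r$-net $S$ of $\mathcal G$, and set
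$$q=\frac1{|S|}\sum_{v\in S}\gamma_v,\qquad w=\frac{\mathrm d\pi_f}{\mathrm dq}.\tag{2}$$
The measure $q$ does not depend on $f$.

We borrow two subroutines from first-order rejection sampling (F. Chen et al., 2026). The first estimates differences of $f$. With $\omega=\arccos 0<2$ and $t$ uniform on $[0,\omega]$, let
$$\zeta_f(x,y)=\omega\,\big\langle g(x\cos t+y\sin t),\;y\cos t-x\sin t\big\rangle .$$
Then $\mathbb E\,\zeta_f(x,y)=f(y)-f(x)$.

The second subroutine, $\mathrm{Coin}(Z)$, uses independent copies $Z_i$ of a real random variable $Z$. Let $\mathrm{clip}$ be the projection onto $[-1,1]$. The coin draws $J\sim\mathrm{Poisson}(2)$ and succeeds with probability $\prod_{i\le J}(1+\mathrm{clip}\,Z_i)/2$. Its overall success probability is $\exp(\mathbb E\,\mathrm{clip}\,Z-1)$.

The algorithm has a step size $\eta$, a batch size $b$ and a number of iterations $T$. It starts from a sample of $\gamma$. From the current point $x$, it makes one of the following moves, each with probability $1/2$.

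**Local move.** Draw $y\sim\mathcal N(x,\eta I)$ and let $\Phi(\xi)=\frac{y}{1+\eta}+\sqrt{\frac\eta{1+\eta}}\,\xi$. Draw $\xi\sim\gamma$ and toss $\mathrm{Coin}(\zeta_{f\circ\Phi}(\xi',\xi))$, with a fresh $\xi'\sim\gamma$ in each copy. Repeat with a new $\xi$ until the coin succeeds, and then move to $\Phi(\xi)$.

**Restart.** Draw $y\sim q$. Let $\hat\Delta$ be the average of $b$ copies of $\zeta_f(x,y)$, plus $\log\frac{\mathrm dq}{\mathrm d\gamma}(x)-\log\frac{\mathrm dq}{\mathrm d\gamma}(y)$. Draw one copy $\hat\Delta_0$ and keep it fixed. With probability $\min(1,e^{\hat\Delta_0})$, toss $\mathrm{Coin}((\hat\Delta-\hat\Delta_0)/2)$ and move to $y$ if it succeeds. In all other cases stay at $x$.

The local move implements the proximal discretization of Langevin dynamics (Lee et al., 2021; Y. Chen et al., 2022). The restart is an independence Metropolis step that does not need values of $f$.

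### 1.3 Assumptions

**Assumption 2 (Gradient set).** The function $f$ is $C^1$ on $\mathbb R^d$, and $\nabla f(x)\in\mathcal G$ for all $x$. The set $\mathcal G$ is known.

**Assumption 3 (Stochastic gradients).** A query at $x$ returns a vector $g(x)$, independent of all else given $x$, with $\mathbb E g(x)=\nabla f(x)$ and $|g(x)|\le\sigma$. The number $\sigma\ge1$ is known.

In the RKHS setting, both are replaced by a bounded gradient condition.

**Assumption 4 (Bounded gradients in $\mathcal H$).** The loss $L$ is $C^1$. A query at $x$ returns a fresh unbiased estimate of $\nabla L(x)$ whose norm in $\mathcal H$ is at most $B$.

Our lower bounds allow much stronger oracles. We call an oracle *local* if it gives the same answer at $x$ for any two functions that agree on a neighborhood of $x$. Exact values and derivatives of all orders are local. We count queries in the worst case over runs.

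### 1.4 Motivation of problem settings

A $C^1$ function is $1$-Lipschitz for a norm exactly when its gradients lie in the dual unit ball. Assumption 2 therefore covers every norm and, after whitening, every Gaussian prior.

For an empirical risk whose terms are $B$-Lipschitz in $\mathcal H$, the gradient of one random term satisfies Assumption 4. In whitened coordinates, $\mathcal G$ is then an ellipsoid with semi-axes
$$a_k=\sqrt{\bar\beta\mu_k},\qquad \bar\beta=\beta B^2/\lambda.\tag{3}$$

For a non-Hilbertian example, tilt a finely discretized Brownian path by a functional that is $B$-Lipschitz in the supremum norm, with $B$ large. Then $\mathcal G$ is a ball of functions of bounded variation, whose entropy in $L^2$ is of order $B/r$ (Birman and Solomjak, 1967). Thus $D(\mathcal G)\asymp B^{2/3}$, whereas $R^2=B^2$.

## 2 Main Result

**Theorem 5 (Main result, upper bound).** *Let Assumptions 2 and 3 hold with $\sigma\ge R$, and let $0<\varepsilon\le1/2$. With suitable parameters, the algorithm of Section 1.2 returns a point whose law is within $\varepsilon$ of $\pi_f$ in total variation, after at most*
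$$C\,e^{CD(\mathcal G)}\big(\sigma^2+\log(1/\varepsilon)\big)^7$$
*queries. For $\sigma=\max(1,R)$, this is at most $Ce^{CD(\mathcal G)}\log^7(1/\varepsilon)$.*

Given the net, the number of arithmetic operations is at most $d$ times a bound of the same form.

**Theorem 6 (Main result, lower bound).** *Let $0<\theta\le1$. Consider a randomized algorithm that makes at most $Q$ queries to a local oracle. Suppose that its output is within $1/2$ of $\pi_f$ in total variation whenever $f$ satisfies Assumption 2 and $\nabla f$ is $(1+\theta)$-Lipschitz. Then*
$$Q+1\ge c\,e^{c\theta^2D(\mathcal G)}.$$

With $\theta=1$, the two theorems match for every $\mathcal G$, up to the constants in the exponent. No regularity of the covering numbers is needed.

We now specialize to an RKHS. For $I\subset\mathbb N$, let
$$D_I=\inf_{r>0}\Big\{r^2+\sum_{k\in I}\log_+\frac{a_k}{r}\Big\}.$$
We say that $L$ is $M$-smooth if $\nabla L$ is $M$-Lipschitz, and we put $I(t)=\{k:M\mu_k\ge t\lambda\}$. The set $I(1)$ consists of the directions in which the loss can overcome the curvature of the regularizer.

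Let $Q(\varepsilon)$ be the least number of queries with which an algorithm can sample $\pi$ to total variation $\varepsilon$ for every loss and oracle satisfying Assumption 4. Let $Q_M(\varepsilon)$ be the same quantity for $M$-smooth losses.

**Theorem 7 (Complexity in RKHS).** *For all $0<\varepsilon\le1/2$ and $0<\theta<1$,*
$$c\,e^{cD_{\mathbb N}}\le Q(\varepsilon)+1\le C\,e^{CD_{\mathbb N}}\log^7(1/\varepsilon),\tag{4}$$
$$c\,e^{c\theta^2D_{I(1+\theta)}}\le Q_M(\varepsilon)+1\le\frac C\theta\,e^{CD_{I(1-\theta)}}\Big(a_1^2+\log\frac1{\theta\varepsilon}\Big)^{14}.\tag{5}$$
*The lower bounds remain true for local oracles.*

For any fixed $\delta>0$, the choice $r^2=\delta\bar\beta$ makes the sum in $D_{\mathbb N}$ finite and independent of $\beta$. So the optimal cost is $e^{o(\beta)}$ for every kernel, and GLD is never optimal at low temperature. For polynomial spectra we obtain the joint dependence on all four parameters.

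**Corollary 8.** *Let $\mu_k\asymp k^{-p}$ with $p>1$, and let $\bar\beta\ge1$. Then $\log(2+Q(1/2))\asymp\bar\beta^{1/(p+1)}$. If $M\mu_1\ge2\lambda$, then*
$$\log\big(2+Q_M(1/2)\big)\asymp k_*\log\Big(2+\frac{\bar\beta}{k_*^{\,p+1}}\Big),\qquad k_*=\min\big\{\bar\beta^{1/(p+1)},(M/\lambda)^{1/p}\big\}.$$
*The implied constants depend only on $p$ and on those in $\mu_k\asymp k^{-p}$.*

The sampler also has an optimization guarantee of the form obtained by Muzellec et al. (2020).

**Corollary 9.** *Let $L$ be $M$-smooth and satisfy Assumption 4, with $L^*=\inf L>-\infty$. The output $X$ of the algorithm behind (5) satisfies, for all $\delta>0$,*
$$\mathbb P\big(L(X)-L^*>\delta\big)\le\varepsilon+\frac1\delta\Big\{\inf\mathcal L-L^*+\frac{M\operatorname{Tr}T_K}{2\beta\lambda}\Big\}.$$

For fixed $B,M,\lambda$, its cost is polynomial in $\beta$ instead of exponential. If minimization is the only goal, a grid search over the unstable directions is polynomial too. The content of Theorem 7 is that the whole Gibbs measure can be sampled at this cost.

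**Proof scheme.** The usual analysis bounds the spectral gap of (1), which is governed by the heights of energy barriers. We instead bound the size of the region where modes can occur. First, we show that any law whose score is close to $\mathcal G$ lies within relative entropy $O(D)$ of the single measure $q$. Second, we deduce that the diffusion cannot be trapped in the region where $w>e^{CD}$, while restarts mix on the rest of the space. Third, we transfer this spectral gap to the algorithm. For the lower bound, we hide one dominant mode among $e^{cD}$ candidates. Appendix A derives the main results from these four steps.

## 3 First Step: A Log-Sobolev Inequality Modulo the Gradient Set

**Proposition 10.** *There is a universal constant $C_0$ with the following property. Let $S$ be an $r$-net of $\mathcal G$, and define $q$ by (2). For every probability measure $\nu=e^h\gamma$ with $h$ Lipschitz,*
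$$\mathrm{KL}(\nu\|q)\le C_0\Big(\int\operatorname{dist}(\nabla h,\mathcal G)^2\,\mathrm d\nu+r^2+\log|S|\Big).\tag{6}$$

The proof is in Appendix B. For $\mathcal G=\{0\}$, this is Gross's inequality up to a constant.

Taking $\nu=\pi_f$ shows that all the measures allowed by Assumption 2 lie in one relative entropy ball of radius $O(D(\mathcal G))$. This order is optimal. The linear functions $f$ give the family $(\gamma_v)_{v\in\mathcal G}$, whose radius is the capacity of the Gaussian channel with inputs in $\mathcal G$. That capacity is of order $D(\mathcal G)$ (Mourtada, 2023). Arbitrary non-convex tilts thus enlarge the radius by at most a constant factor.

The difficulty is that $\nabla h$ may oscillate arbitrarily inside $\mathcal G$. We smooth $\nu$ by the heat flow and compare its scores at two different times. Their difference is close to $2\mathcal G$ and has sub-Gaussian marginals, so its length is controlled by the local entropy of $\mathcal G$. By convexity, the local entropies at all scales add up to at most a constant times $\log|S|$, which avoids any logarithmic loss.

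## 4 Second Step: Spectral Gap of the Dynamics with Restarts

The Dirichlet form of the independence Metropolis chain with proposal $q$ is
$$\mathcal J(\phi)=\frac12\iint(\phi(x)-\phi(y))^2\min\{w(x),w(y)\}\,q(\mathrm dx)\,q(\mathrm dy).$$
This chain has no spectral gap when $w$ is unbounded. The diffusion alone can have a gap as small as $e^{-cR^2}$. Their combination does better than both.

**Proposition 11 (Spectral gap).** *Under Assumption 2, every bounded Lipschitz $\phi$ satisfies*
$$\operatorname{Var}_{\pi_f}(\phi)\le\int|\nabla\phi|^2\,\mathrm d\pi_f+4W\mathcal J(\phi),\qquad W=4e^{2C_0(r^2+\log|S|+4)}.$$

The proof is in Appendix C. In whitened coordinates, the Dirichlet form of a Galerkin truncation of (1) is at least $(\lambda/\mu_1)\int|\nabla\phi|^2\,\mathrm d\pi_f$. Adding Metropolis restarts at unit rate to the dynamics of Muzellec et al. therefore gives a gap of at least $\min\{\lambda/\mu_1,ce^{-CD_{\mathbb N}}\}$, uniformly in the truncation.

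## 5 Third Step: Error Bound for the Discrete Scheme and Stochastic Gradient

**Proposition 12.** *Let $f$ be $C^1$ and let Assumption 3 hold. Define $q$ by (2) for a finite set $S$ of vectors of norm at most $\sigma$. Suppose that, for some $\Lambda\ge1$ and all bounded Lipschitz $\phi$,*
$$\operatorname{Var}_{\pi_f}(\phi)\le\Lambda\Big(\int|\nabla\phi|^2\,\mathrm d\pi_f+\mathcal J(\phi)\Big).\tag{7}$$
*Let $0<\varepsilon\le1/2$ and $\Gamma=\sigma^2+\log(\Lambda/\varepsilon)$. There are parameters $\eta\asymp\Gamma^{-2}$, $b\le C\Gamma^3$ and $T\le C\Lambda\Gamma^3$ for which the algorithm, halted after $C\Lambda\Gamma^7$ queries if it has not finished, has total variation error at most $\varepsilon$.*

The proof is in Appendix D. Each move is exponentially close to a kernel that is exactly reversible for $\pi_f$. This is why the accuracy enters only through its logarithm.

## 6 Lower Bound: Hiding One Mode among Many

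**Proposition 13.** *Let $0<\theta\le1$ and suppose that $\theta^2D(\mathcal G)\ge C$. There are an integer $n\ge e^{c\theta^2D(\mathcal G)}$, disjoint closed sets $A_1,\dots,A_n$, and functions $f_0,\dots,f_n$ with the following properties. Each $f_j$ satisfies Assumption 2 and has a $(1+\theta)$-Lipschitz gradient. For $j\ge1$, we have $f_j=f_0$ outside $A_j$ and $\pi_{f_j}(A_j)\ge0.9$.*

The proof is in Appendix E. The sets $A_j$ are shrunken Voronoi cells. Euclidean balls cannot be used, because a ball carrying a fixed share of Gaussian mass has radius of order $\sqrt d$. The threshold $1$ for the smoothness is sharp: below it $\pi_f$ is strongly log-concave, and Proposition 12 gives a polynomial cost.

## 7 Other Related Work

The preprint EGT (2026) determines the dimension-free cost of exactly sampling a Lipschitz Gaussian tilt from function values. It treats the case where $\mathcal G$ is a Euclidean ball, and we do not improve its dependence on the Lipschitz constant. In an RKHS, a ball retains only the eigenvalue $\mu_1$, and its effective dimension is of order $\beta$.

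For other non-log-concave classes, query bounds that depend on the ambient dimension are due to Holzmüller and Bach (2023), Chak (2024), and He and Zhang (2025). Hiding a bump is the standard lower bound strategy in this literature. In function space, Hairer et al. (2014) prove dimension-independent gaps for the preconditioned Crank–Nicolson chain, and Bandeira et al. (2023) exhibit barriers for local chains. Mixtures of linear tilts are used for low-rank models by Koehler et al. (2022) and Moitra et al. (2026).

Controlling a Gibbs measure by the size of its gradient set is the idea of Chatterjee and Dembo (2016), developed by Eldan (2018) and Austin (2019). Those works give mean-field approximations and mixture decompositions. Eldan's Gaussian results use the Gaussian width of $\mathcal G$. For eigenvalues $k^{-p}$ with $p>1$, this width is of order $\beta^{1/2}$, while $D\asymp\beta^{1/(p+1)}$. Our proof of (6) uses the entropy decomposition for mixtures (see H.-B. Chen et al., 2021) and local entropy arguments familiar from minimax estimation (Yang and Barron, 1999).

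Combining local moves with independent proposals is classical (Tierney, 1994; see Samsonov et al., 2022, for a recent analysis). So is keeping detailed balance with noisy energies (Ceperley and Dewing, 1999). Our local move follows Gopi et al. (2022) and F. Chen et al. (2026). What is new is the proof that one fixed proposal makes the combination optimal over the whole class.

## Conclusion and Future Work

For Lipschitz tilts of Gaussian measures, the quantity that replaces the dimension is $D(\mathcal G)$, and Langevin dynamics with restarts attains the corresponding cost. This also removes the eigenvalue restriction that Muzellec et al. (2020) left open, though with a modified algorithm.

Our bounds are worst-case, and the constants in the two exponents do not match. The exact exponent for polynomial spectra remains open. So does the extension of (6) to strongly log-concave reference measures.

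## Appendix A. Proof of the main results

The appendices use three classical facts (Bakry et al., 2014).

- *Gross's inequality:* $\mathrm{Ent}_\mu(F)\le\frac s2\int|\nabla F|^2/F\,\mathrm d\mu$ for $\mu=\mathcal N(v,sI)$ and $F>0$.
- *Herbst's bound:* $\int e^{F}\mathrm d\gamma\le\exp(\int F\,\mathrm d\gamma+\ell^2/2)$ if $F$ is $\ell$-Lipschitz.
- *The Bakry–Émery criterion:* a $\theta$-strongly log-concave measure satisfies the Poincaré inequality with constant $1/\theta$.

We also use the following consequence of the triangle inequality. For positive integrable functions $u,u'$,
$$\mathrm{TV}\Big(\frac{u\mu}{\int u\,\mathrm d\mu},\frac{u'\mu}{\int u'\,\mathrm d\mu}\Big)\le\frac{\int|u-u'|\,\mathrm d\mu}{\int u\,\mathrm d\mu}.\tag{8}$$

### A.1 Proof of Theorems 5 and 6

Choose an $r$-net $S$ with $r^2+\log|S|\le D(\mathcal G)+1$. Proposition 11 gives (7) with $\Lambda=4W\le Ce^{CD(\mathcal G)}$, and Proposition 12 then gives Theorem 5. Its last claim follows from $R\le e^{D(\mathcal G)}$.

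Theorem 6 is trivial, for small $c$, when $\theta^2D(\mathcal G)<C$. Otherwise take the family of Proposition 13. Fix the random seed and run the algorithm on $f_0$. Its queries and its output meet at most $Q+1$ of the sets $A_j$. For any other $j$, the functions $f_j$ and $f_0$ agree near every query point, because $A_j$ is closed. The run on $f_j$ is then identical, and its output is outside $A_j$. Averaging over the seed gives
$$Q+1\ge\sum_{j=1}^n\mathbb P_{f_j}(\text{output}\in A_j)\ge(0.9-0.5)\,n.\qquad\square$$

### A.2 Proof of Theorem 7

Write $[d]=\{1,\dots,d\}$, and let $\mathcal G_d\subset\mathbb R^d$ be the ellipsoid with semi-axes $a_1,\dots,a_d$.

**Lemma 14.** *We have $D_{[d]}\le D(\mathcal G_d)\le18D_{[d]}$. For large $d$, we also have $D_{\mathbb N}/2\le D_{[d]}\le D_{\mathbb N}$.*

*Proof.* Fix $r$, and let $\mathcal G'$ be the projection of $\mathcal G_d$ onto the coordinates with $a_k>r$. Comparing volumes in that subspace gives $N(\mathcal G_d,r)\ge\prod_{a_k>r}(a_k/r)$. This proves the first inequality.

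The set $\mathcal G'$ contains the ball of radius $r$ of its subspace. A maximal $r$-separated subset of $\mathcal G'$ therefore has at most $\prod_{a_k>r}(3a_k/r)$ points, and it is a $\sqrt2r$-net of $\mathcal G_d$. Hence $D(\mathcal G_d)\le2r^2+\sum_{k\le d}\log_+(3a_k/r)$. Replacing $r$ by $3r$ proves the second inequality.

Finally, at $r^2=D_{\mathbb N}/2$ the sum defining $D_{\mathbb N}$ is at least $D_{\mathbb N}/2$, and it has finitely many nonzero terms. The sum is nonincreasing in $r$, so $D_{[d]}\ge D_{\mathbb N}/2$ once $[d]$ contains these terms. $\square$

**Upper bound in (4).** Use the coordinates $\xi_k=\sqrt{\beta\lambda/\mu_k}\,\langle x,e_k\rangle$, which are independent standard Gaussians under $\nu_\beta$. Let $P_d$ be the projection onto the span of $e_1,\dots,e_d$, and set $f(\xi_1,\dots,\xi_d)=-\beta L(P_dx)$. Then
$$\partial_kf=-\frac{a_k}B\langle\nabla L(P_dx),e_k\rangle .$$
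So Assumptions 2 and 3 hold with $\mathcal G_d$ and $\sigma=\max(1,a_1)$.

Under $\pi^d\propto e^{-\beta L\circ P_d}\nu_\beta$, the first $d$ coordinates have law $\pi_f$. The others are independent standard Gaussians and require no queries. Moreover,
$$\beta|L(x)-L(P_dx)|\le\Psi:=\Big(\sum_{k>d}a_k^2\xi_k^2\Big)^{1/2}.$$
With $s^2=\sum_{k>d}a_k^2$, inequality (8) and Herbst's bound give
$$\mathrm{TV}(\pi^d,\pi)\le\mathbb Ee^\Psi-1\le e^{s+s^2/2}-1.$$
This is below $\varepsilon/3$ for large $d$, uniformly in $L$. Theorem 5 and Lemma 14 conclude.

**Upper bound in (5).** Keep the same truncation, with $d>k:=|I(1-\theta)|$, and split $\xi=(y,z)\in\mathbb R^k\times\mathbb R^{d-k}$. The map $\nabla_zf(y,\cdot)$ is $(1-\theta)$-Lipschitz, so $\pi_f(\cdot\,|\,y)$ is $\theta$-strongly log-concave. Apply Proposition 12 with $S=\{0\}$ and $\Lambda=1/\theta$. It samples this conditional law to accuracy $\varepsilon'$ with $C\theta^{-1}(\sigma^2+\log\frac1{\theta\varepsilon'})^7$ queries, for every $y$. If $k=0$, we are done.

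Otherwise, the marginal law of $y$ is $\pi_F$, where
$$F(y)=\log\int e^{f(y,z)}\gamma(\mathrm dz),\qquad\nabla F(y)=\int\nabla_yf(y,z)\,\pi_f(\mathrm dz\,|\,y)\in\mathcal G_k .$$
Drawing $z$ given $y$ and keeping the first $k$ coordinates of $g(y,z)$ is an oracle for $F$ that satisfies Assumption 3. Theorem 5 samples $y$ to accuracy $\varepsilon/3$ with $Q_1\le Ce^{CD_{[k]}}(\sigma^2+\log\frac1\varepsilon)^7$ calls to this oracle. One more conditional draw completes the sample.

Replace these $Q_1+1$ exact draws by approximate ones with $\varepsilon'=\varepsilon/(3Q_1+3)$. By coupling, this adds an error of at most $\varepsilon/3$. Multiplying the two query counts gives the bound.

**Lower bounds.** For $f$ satisfying Assumption 2 with $\mathcal G_d$, set $L(x)=-f(\xi_1,\dots,\xi_d)/\beta$. Then $\|\nabla L\|\le B$, and the first $d$ coordinates of $\pi$ have law $\pi_f$. A local query to $L$ is determined by $f$ near a single point. Theorem 6 with $\theta=1$ and large $d$ gives the lower bound in (4).

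For (5), take $d=|I(1+\theta)|$; the case $d=0$ is trivial. If $\nabla f$ is $(1+\theta)$-Lipschitz, then $\nabla L$ has Lipschitz constant at most $(1+\theta)\lambda/\mu_d\le M$. Theorem 6 applies again. $\square$

### A.3 Proof of Corollaries 8 and 9

The quantity $D_I$ is nondecreasing in each $a_j$. Multiplying all $a_j$ by $t\ge1$ multiplies it by at most $t^2$. So we may assume that $a_j^2=\bar\beta j^{-p}$. Put $k_0=\bar\beta^{1/(p+1)}$.

For an integer $1\le k\le k_0$, let $A=\bar\beta/k^{p+1}\ge1$. The choice $r^2=k$ gives
$$D_{[k]}\le k+\frac k2\log A+\frac p2\sum_{j\le k}\log\frac kj\le k\Big(1+\frac p2+\frac12\log A\Big).$$
For any $r^2=kt$, the expression defining $D_{[k]}$ is at least $k(t+\frac12\log_+(A/t))$. This is at least $ck\log(2+A)$, as one sees by comparing $t$ with $\sqrt A/2$.

For $k>k_0$, including $k=\infty$, the choice $r^2=k_0$ gives $D_{[k]}\le(1+p/2)k_0$. Also $D_{[k]}\ge D_{[\lfloor k_0\rfloor]}\ge ck_0$.

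Now apply Theorem 7 with $\theta=1/2$. The sets $I(3/2)$ and $I(1/2)$ are nonempty initial segments of size of order $(M/\lambda)^{1/p}$. The power of $a_1$ in (5) is absorbed because $\log a_1\le D_{[1]}$. This proves Corollary 8.

For Corollary 9, recall that $\pi$ minimizes $\nu\mapsto\beta\int L\,\mathrm d\nu+\mathrm{KL}(\nu\|\nu_\beta)$. Compare it with the translate of $\nu_\beta$ by $x\in\mathcal H_K$, whose relative entropy is $\frac{\beta\lambda}2\|x\|_{\mathcal H_K}^2$. By smoothness,
$$\int L\,\mathrm d\pi\le\mathcal L(x)+\frac{M\operatorname{Tr}T_K}{2\beta\lambda}.$$
Markov's inequality under $\pi$ finishes the proof. $\square$

## Appendix B. Proof of Proposition 10

Let $n=|S|$, and write $\|\cdot\|_2$ for the $L^2$ norm of a random variable or vector. For a finite set $\mathcal U$ of unit vectors, let $|x|_{\mathcal U}=\max_{u\in\mathcal U}|\langle u,x\rangle|$, with $|x|_\emptyset=0$. If $Z\sim\gamma$, then $\mathbb Ee^{\langle u,Z\rangle^2/4}=\sqrt2$. By Jensen's inequality,
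$$\mathbb E|Z|_{\mathcal U}^2\le4\log(\sqrt2\,|\mathcal U|)\le6\log|\mathcal U|\qquad\text{if }|\mathcal U|\ge2.\tag{9}$$

### B.1 Local entropy

For $\rho>0$, let $\mathcal U_\rho$ be a subset of $\{u:|u|=1,\ \rho u\in\mathcal G\}$ of largest size among those with pairwise distances at least $1/2$. By symmetry, it is empty or has at least two elements. The function $m(\rho)=\log\max(1,|\mathcal U_\rho|)$ is nonincreasing, and it vanishes for $\rho>R$.

**Lemma 15.** *For all $x\in\mathbb R^d$ and $\rho>0$,*
$$|x|\le2\rho+2|x|_{\mathcal U_\rho}+3\operatorname{dist}(x,2\mathcal G).\tag{10}$$
*Moreover,*
$$\int_{16r}^\infty m(\rho)\frac{\mathrm d\rho}\rho\le3\log n.\tag{11}$$

*Proof.* Let $x'$ be the point of $2\mathcal G$ nearest to $x$. If $|x'|>2\rho$, then $\rho x'/|x'|\in\mathcal G$. By maximality, $x'/|x'|$ is within $1/2$ of some $u\in\mathcal U_\rho$, so $\langle u,x'\rangle\ge|x'|/2$. In all cases $|x'|\le2\rho+2|x'|_{\mathcal U_\rho}$, and (10) follows from the triangle inequality.

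Let $J$ be the largest $j\ge1$ for which $\mathcal U_{16^jr}$ is nonempty. If there is none, (11) is trivial. For any choice of $u_j\in\mathcal U_{16^jr}$, convexity and $0\in\mathcal G$ give
$$\sum_{j=1}^J8^jr\,u_j=\sum_{j=1}^J2^{-j}(16^jr\,u_j)\in\mathcal G.$$
Suppose that two choices differ for the last time at index $j$. The corresponding points are at distance at least $r(8^j/2-2\sum_{1\le i<j}8^i)\ge4r$. No ball of radius $r$ contains two of these points, so $\sum_{j\ge1}m(16^jr)\le\log n$. Since $m$ is nonincreasing and $\log16<3$, this proves (11). $\square$

### B.2 Scores along the heat flow

Let $X\sim\nu$ and $Z\sim\gamma$ be independent, and put $\delta=\|\operatorname{dist}(\nabla h(X),\mathcal G)\|_2$. For $0<s\le1$, define
$$Y_s=X+\sqrt sZ,\qquad U_s=\mathbb E[\nabla h(X)\,|\,Y_s].$$
The distance to a convex set is a convex function, so
$$\|\operatorname{dist}(U_s,\mathcal G)\|_2\le\delta.\tag{12}$$

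Let $\nu_s$ be the density of $Y_s$. Differentiating either factor of the convolution gives
$$\nabla\log\nu_s(Y_s)=U_s-\mathbb E[X|Y_s]=-s^{-1/2}\,\mathbb E[Z|Y_s].$$
Since $\mathbb E[X|Y_s]=Y_s-\sqrt s\,\mathbb E[Z|Y_s]$, we obtain
$$U_s=Y_s+(1+s)\nabla\log\nu_s(Y_s),\qquad U_s-X=\sqrt sZ-\frac{1+s}{\sqrt s}\,\mathbb E[Z|Y_s].\tag{13}$$
The second identity and Jensen's inequality show that, for every $\mathcal U$,
$$\big\||U_s-X|_{\mathcal U}\big\|_2\le\frac3{\sqrt s}\big\||Z|_{\mathcal U}\big\|_2.\tag{14}$$

Apply (10) to $U_s-U_1=(U_s-X)-(U_1-X)$. By (12) and symmetry, its distance to $2\mathcal G$ has $L^2$ norm at most $2\delta$. With (9) and (14), we get, for every $\rho>0$,
$$\|U_s-U_1\|_2\le2\rho+C\sqrt{m(\rho)/s}+6\delta.\tag{15}$$

### B.3 The score of the mixture

Let $q_s$ be the density of $q*\mathcal N(0,sI)$. Then
$$y+(1+s)\nabla\log q_s(y)=\bar v_s(y):=\sum_{v\in S}p(v)\,v,\qquad p(v)\propto e^{-|y-v|^2/(2(1+s))}.\tag{16}$$
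Among probability vectors on $S$, the vector $p$ minimizes
$$\sum_vp(v)|y-v|^2+2(1+s)\sum_vp(v)\log(np(v)).$$
The second sum is nonnegative. Comparing $p$ with the point mass at any $V\in S$ gives
$$\sum_vp(v)|y-v|^2\le|y-V|^2+4\log n.$$

Let $\mathcal D=\{(v-v')/|v-v'|:v\ne v'\in S\}$. This set is empty or has between $2$ and $n^2$ elements. Put $t^2=\sum_vp(v)|v-V|^2$. Expanding the squares in the last inequality yields $t^2\le2t|y-V|_{\mathcal D}+4\log n$. Hence, for all $y$ and all $V\in S$,
$$|\bar v_s(y)-V|\le t\le2|y-V|_{\mathcal D}+2\sqrt{\log n}.\tag{17}$$

Now let $V$ be a point of $S$ nearest to $U_1$. By (12), $\|U_1-V\|_2\le r+\delta$. Decompose
$$Y_s-V=\sqrt sZ+(X-U_1)+(U_1-V).$$
By (9) and (14), $\||Y_s-V|_{\mathcal D}\|_2\le C\sqrt{\log n}+r+\delta$. Inequality (17) holds pointwise, so it applies to this random $V$. We conclude that
$$\|\bar v_s(Y_s)-U_1\|_2^2\le CH,\qquad H:=\delta^2+r^2+\log n.\tag{18}$$

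### B.4 Integration over the scales

Let $I_s=\mathbb E|\nabla\log(\nu_s/q_s)(Y_s)|^2$. By (13) and (16),
$$\nabla\log(\nu_s/q_s)(Y_s)=\frac{U_s-\bar v_s(Y_s)}{1+s}.$$
Thus (18) gives $I_1\le CH$. Combining (18) and (15) with $\rho=16rs^{-1/4}$ gives
$$I_s\le C\Big(H+\frac{r^2}{\sqrt s}+\frac{m(16rs^{-1/4})}s\Big).$$
The integral of the last term over $(0,1]$ equals $4\int_{16r}^\infty m(\rho)\,\mathrm d\rho/\rho$. By (11), $\int_0^1I_s\,\mathrm ds\le CH$.

Both $\nu_s$ and $q_s$ solve the heat equation, so de Bruijn's identity gives $\frac{\mathrm d}{\mathrm ds}\mathrm{KL}(\nu_s\|q_s)=-I_s/2$ for $s>0$. The integration by parts behind it is valid: $\nabla\log(\nu_s/q_s)$ is bounded, and the densities and their derivatives have Gaussian tails. By lower semicontinuity of relative entropy as $s\to0$,
$$\mathrm{KL}(\nu\|q)\le\mathrm{KL}(\nu_1\|q_1)+CH.$$

Finally, let $F=\nu_1/q_1$ and $F_v=\int F\,\mathrm d\mathcal N(v,2I)$ for $v\in S$. The numbers $F_v$ have average $1$, so each is at most $n$. Applying Gross's inequality to each component,
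$$\mathrm{KL}(\nu_1\|q_1)=\frac1n\sum_{v\in S}\mathrm{Ent}_{\mathcal N(v,2I)}(F)+\frac1n\sum_{v\in S}F_v\log F_v\le I_1+\log n\le CH.\qquad\square$$

## Appendix C. Proof of Proposition 11

Write $\pi=\pi_f$ and $A=\{w>W\}$, so that $q(A)\le1/W$. For any probability measure $\nu$, the variational formula for entropy gives
$$\nu(A)\log W\le\mathrm{KL}(\nu\|q)+\log\int W^{\mathbf 1_A}\,\mathrm dq\le\mathrm{KL}(\nu\|q)+\log2.$$

Let $\phi$ be bounded and Lipschitz with $\int\phi^2\,\mathrm d\pi=1$. For $t>0$, take $\nu=(\phi^2+t)\pi/(1+t)$. Then $\nu=e^h\gamma$ with $h$ Lipschitz. Since $\nabla f\in\mathcal G$,
$$\int\operatorname{dist}(\nabla h,\mathcal G)^2\,\mathrm d\nu\le\int|\nabla\log(\phi^2+t)|^2\,\mathrm d\nu\le4\int|\nabla\phi|^2\,\mathrm d\pi.$$
By the choice of $W$, both $4C_0$ and $C_0(r^2+\log|S|)+\log2$ are at most $\frac12\log W$. Apply Proposition 10 and let $t\to0$. This gives $\int_A\phi^2\,\mathrm d\pi\le\frac12\int|\nabla\phi|^2\,\mathrm d\pi+\frac12$. By homogeneity, every bounded Lipschitz $\phi$ satisfies
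$$\int\phi^2\,\mathrm d\pi\le\int|\nabla\phi|^2\,\mathrm d\pi+2\int_{A^c}\phi^2\,\mathrm d\pi.\tag{19}$$

The choice $\phi=1$ shows that $\pi(A^c)\ge1/2$. Now apply (19) to $\phi$ minus its conditional mean on $A^c$. The left side is then at least $\operatorname{Var}_\pi(\phi)$. The last term equals
$$\frac1{\pi(A^c)}\iint_{A^c\times A^c}(\phi(x)-\phi(y))^2\,w(x)w(y)\,q(\mathrm dx)\,q(\mathrm dy).$$
On $A^c\times A^c$ we have $w(x)w(y)\le W\min\{w(x),w(y)\}$. So this term is at most $4W\mathcal J(\phi)$. $\square$

## Appendix D. Proof of Proposition 12

Write $\pi=\pi_f$, and assume that $\eta\sigma^2\le1$. The function $f$ is $\sigma$-Lipschitz. Herbst's bound and convexity give
$$\Big\|\frac{\mathrm d\gamma}{\mathrm d\pi}\Big\|_{L^2(\pi)}\le e^{\sigma^2/2},\qquad\Big\|\frac{\mathrm d\pi}{\mathrm d\gamma}\Big\|_{L^2(\gamma)}\le e^{\sigma^2},\qquad\Big\|\frac{\mathrm dq}{\mathrm d\gamma}\Big\|_{L^2(\gamma)}\le e^{\sigma^2/2}.\tag{20}$$

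We use two properties of the estimator $\zeta_f$.

- **Antisymmetry.** The substitution $t\mapsto\omega-t$ shows that $\zeta_f(y,x)$ has the law of $-\zeta_f(x,y)$.
- **Gaussian tails.** If $(x,y)\sim\gamma\otimes\gamma$, then, given $t$, the query point and $y\cos t-x\sin t$ are independent standard Gaussian vectors. So $\zeta_f(x,y)$ is a mixture of centered Gaussians of variance at most $4\sigma^2$.

### D.1 An exactly reversible chain

Let $X\sim\pi$ and $Y=X+\sqrt\eta Z$, with $Z\sim\gamma$ independent of $X$. The ideal local kernel $P_1$ draws $Y$ given $X$, and then a new $X$ given $Y$. It is reversible and positive semidefinite.

For the ideal restart, let $\Delta=\log w(y)-\log w(x)$, which is the mean of $\hat\Delta$. Let $\tilde\Delta$ be the projection of $\hat\Delta_0$ onto $[\Delta-1,\Delta+1]$. The kernel $P_2$ proposes $y\sim q$ and accepts it with probability
$$\alpha(x,y)=\mathbb E\Big[\min(1,e^{\tilde\Delta})\,e^{(\Delta-\tilde\Delta)/2-1}\Big]=e^{\Delta/2-1}\,\mathbb Ee^{-|\tilde\Delta|/2}.\tag{21}$$
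By antisymmetry, $w(x)\alpha(x,y)$ is symmetric in $(x,y)$, so $P_2$ is reversible. Also $e^{-3/2}\min(1,e^\Delta)\le\alpha\le1$. The Dirichlet form of $P_2$ is therefore at least $e^{-3/2}\mathcal J$.

Let $\phi$ be bounded and measurable. Put $\chi(Y)=\mathbb E[\phi(X)|Y]$ and $\psi(x)=\mathbb E\chi(x+\sqrt\eta Z)$. The Dirichlet form of $P_1$ at $\phi$ is $\mathcal E=\mathbb E(\phi(X)-\chi(Y))^2$. The function $\psi$ is bounded and Lipschitz, with
$$\nabla\psi(x)=\eta^{-1/2}\,\mathbb E\big[Z\,(\chi(x+\sqrt\eta Z)-\phi(x))\big].$$
Test this identity against a unit vector and use Cauchy–Schwarz. This gives $\int|\nabla\psi|^2\,\mathrm d\pi\le\mathcal E/\eta$.

Jensen's inequality gives $\int(\phi-\psi)^2\,\mathrm d\pi\le\mathcal E$. Since $\mathcal J(u)\le2\int u^2\,\mathrm d\pi$ for every $u$, it follows that $\mathcal J(\psi)\le2\mathcal J(\phi)+4\mathcal E$. Applying (7) to $\psi$,
$$\operatorname{Var}_\pi(\phi)\le2\operatorname{Var}_\pi(\psi)+2\mathcal E\le\frac{12\Lambda}\eta\big(\mathcal E+\mathcal J(\phi)\big).$$
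Hence $P=(P_1+P_2)/2$ has spectral gap at least $c\eta/\Lambda$. Its spectrum lies in $[-1/2,1]$. By (20),
$$\mathrm{TV}(\gamma P^T,\pi)\le\exp\big(\sigma^2/2-cT\eta/\Lambda\big).\tag{22}$$

### D.2 Error of a local move

Fix $y$ and let $F=f\circ\Phi$, whose stochastic gradients have norm at most $\sqrt\eta\,\sigma$. Let $\zeta=\zeta_F(\xi',\xi)$ with $(\xi',\xi)\sim\gamma\otimes\gamma$, and put
$$u(\xi)=\mathbb E[\zeta|\xi]=F(\xi)-\int F\,\mathrm d\gamma,\qquad\bar u(\xi)=\mathbb E[\mathrm{clip}\,\zeta\,|\,\xi].$$
The ideal move draws $\xi$ from the law proportional to $e^u\gamma$. The algorithm draws it from the law proportional to $e^{\bar u}\gamma$. By Jensen's inequality, $\int e^u\,\mathrm d\gamma\ge1$ and
$$|e^u-e^{\bar u}|\le e\,\big(e^{|u-\bar u|}-1\big)\le\mathbb E\big[e^{|\zeta|}\mathbf 1_{|\zeta|>1}\,\big|\,\xi\big].$$
Now use (8) and the Gaussian tails of $\zeta$, whose conditional variance is at most $4\eta\sigma^2$. From any starting point, the total variation error of the move is at most
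$$Ce^{-c/(\eta\sigma^2)}.\tag{23}$$

### D.3 Error of a restart

Let $\hat\alpha(x,y)$ be the acceptance probability of the algorithm. Put $\Xi=\hat\Delta-\Delta$ and $\Xi_0=\hat\Delta_0-\Delta$, and let $p\ge2$. We condition on $x,y,\Xi_0$ and compare the acceptance probability with the integrand in the first expression of (21).

If $|\Xi_0|>1$, both lie in $[0,1]$, so they differ by at most $|\Xi_0|^p$. If $|\Xi_0|\le1$, they are $\min(1,e^{\hat\Delta_0})$ times, respectively,
$$\exp\Big(\mathbb E\,\mathrm{clip}\frac{\Xi-\Xi_0}2-1\Big)\qquad\text{and}\qquad\exp\Big(\mathbb E\,\frac{\Xi-\Xi_0}2-1\Big).$$
Both exponents are nonpositive. Clipping changes $(\Xi-\Xi_0)/2$ by at most $(|\Xi|-1)_+\le|\Xi|^p$. Altogether,
$$|\hat\alpha-\alpha|(x,y)\le2\,\mathbb E\big[|\Xi|^p\,\big|\,x,y\big].$$

By the Marcinkiewicz–Zygmund inequality, an average of $b$ centered i.i.d. variables has $L^p$ norm at most $C\sqrt{p/b}$ times that of one term. Apply this given $(x,y)$, and integrate over $\gamma\otimes\gamma$. The Gaussian tails of $\zeta_f$ give $\|\Xi\|_p\le Cp\sigma/\sqrt b$. For $b=\lceil Cp^2\sigma^2\rceil$ with $C$ large, we obtain $\iint|\hat\alpha-\alpha|\,\mathrm d\gamma\,\mathrm d\gamma\le2e^{-p}$.

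The operator $P$ is a contraction of $L^2(\pi)$. So the density of $\gamma P^t$ with respect to $\pi$ has norm at most $e^{\sigma^2/2}$ for all $t$. Use (20), the bound $|\hat\alpha-\alpha|\le1$, and Cauchy–Schwarz twice:
$$\iint|\hat\alpha-\alpha|\,\mathrm d(\gamma P^t)\,\mathrm dq\le e^{\sigma^2/2}\Big(e^{3\sigma^2/2}\sqrt{2e^{-p}}\Big)^{1/2}\le2e^{2\sigma^2-p/4}.\tag{24}$$

### D.4 Choice of the parameters

Let $A$ be a large constant. Take $\eta^{-1}=A\Gamma^2$, $p=A\Gamma$ and $T=\lceil C\Lambda\Gamma/\eta\rceil$, so that (22) is at most $\varepsilon/3$. Let $\hat P$ be the kernel of the algorithm. Telescoping and using (23) and (24),
$$\mathrm{TV}(\gamma\hat P^T,\gamma P^T)\le\sum_{t<T}\int\mathrm{TV}\big(\hat P(x,\cdot),P(x,\cdot)\big)\,(\gamma P^t)(\mathrm dx)\le CTe^{-cA\Gamma}.$$
We have $T\le CA\Lambda\Gamma^3$, $\Lambda/\varepsilon\le e^\Gamma$ and $\Gamma\ge1$. So the right side is at most $\varepsilon/3$ for a large universal $A$.

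Each trial of a local move succeeds with probability at least $e^{-2}$, and the Poisson variables have exponential tails. Outside an event of probability $CTe^{-cA\Gamma}\le\varepsilon/3$, every move therefore uses at most $A\Gamma$ coins, each with $J\le A\Gamma$. In that case a local move makes at most $(A\Gamma)^2$ queries, and a restart makes at most $(A\Gamma+1)b\le C\Gamma^4$. The total is at most $C\Lambda\Gamma^7$. Halting at this budget adds an error of at most $\varepsilon/3$. $\square$

## Appendix E. Proof of Proposition 13

Let $D=D(\mathcal G)$ and $\rho^2=D/8$. Taking $r=2\rho$ in Definition 1 gives $\log N(\mathcal G,2\rho)\ge D/2$. A maximal separated set is a net, so $\frac12\mathcal G$ contains at least $e^{D/2}$ points at pairwise distances at least $\rho$. Keep $n=\lfloor e^{c_1\theta^2\rho^2}\rfloor$ of them, $v_1,\dots,v_n$, where $c_1\le1/256$ is chosen below. When $\theta^2D$ is large enough,
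$$n\ge\max\{2,e^{c\theta^2D}\},\qquad ne^{-\rho^2/128}\le1/2.$$
Write $\ell_v(x)=\langle v,x\rangle-|v|^2/2$, so that $\gamma_v=e^{\ell_v}\gamma$.

**The base function.** Let $m=1+\lceil2/\theta\rceil\le4/\theta$. For a probability vector $p$ on $\{1,\dots,n\}$, put $v_p=\sum_jp_jv_j$. Let $V_p$ be the average of $m$ independent points drawn from $v_1,\dots,v_n$ with weights $p$. Define
$$f_0(x)=\max_p\mathbb E\,\ell_{V_p}(x)=\max_p\Big\{\langle v_p,x\rangle-\frac{m-1}{2m}|v_p|^2-\frac1{2m}\sum_jp_j|v_j|^2\Big\}.$$
The maximized expression has the form of the Q-aggregation criterion of Dai et al. (2012).

The function $v\mapsto\min\{\sum_jp_j|v_j|^2:v_p=v\}$ is convex. So $f_0$ is the Legendre transform of a $\frac{m-1}m$-strongly convex function whose domain is $\operatorname{conv}\{v_j\}$. It follows that $f_0$ is $C^1$, that $\nabla f_0\in\frac12\mathcal G$, and that $\nabla f_0$ has Lipschitz constant at most $\frac m{m-1}\le1+\theta/2$.

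Taking $p$ to be a point mass gives a lower bound on $f_0$. For an upper bound, $f_0$ is at most the maximum of $\ell_v$ over the at most $n^m$ possible averages $v$. Thus
$$f_0\ge\ell_{v_j}\ \text{ for all }j,\qquad\int e^{f_0}\,\mathrm d\gamma\le n^m.\tag{25}$$

**The cells.** For $i\ne j$, let $u_{ji}=(v_i-v_j)/|v_i-v_j|$. Since $v_i-v_j\in\mathcal G$ has norm at least $\rho$, we have $\rho u_{ji}\in\mathcal G$. Put
$$t_j(x)=\frac1\rho\max_{i\ne j}\langle u_{ji},x-v_j\rangle,\qquad A_j=\{t_j\le3/8\}.$$
These closed sets are disjoint, because
$$\langle u_{ji},x-v_j\rangle+\langle u_{ij},x-v_i\rangle=|v_i-v_j|\ge\rho.$$
By a union bound,
$$\gamma_{v_j}(t_j\le1/8)\ge1-ne^{-\rho^2/128}\ge1/2.\tag{26}$$

**The bumps.** Let $\mathcal V_j=\operatorname{conv}\{u_{ji}:i\ne j\}$, and smooth $t_j$ by setting
$$\tilde t_j(x)=\max_{u\in\mathcal V_j}\Big\{\frac{\langle u,x-v_j\rangle}\rho-\frac{|u|^2}8\Big\}.$$
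Then $t_j-1/8\le\tilde t_j\le t_j$. The maximizer $u_j^*(x)$ is the projection of $4(x-v_j)/\rho$ onto $\mathcal V_j$. It is $(4/\rho)$-Lipschitz and has norm at most $1$. Moreover $\nabla\tilde t_j=u_j^*/\rho$ and $\rho u_j^*\in\mathcal G$.

Fix a smooth $\psi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,1/8]$ and $0$ on $[1/4,\infty)$. Let $c_0=1/(2\|\psi''\|_\infty+8\|\psi'\|_\infty)$, and define
$$f_j=f_0+c_0\theta\rho^2\,\psi(\tilde t_j).$$
The gradient of the added term is $c_0\theta\,\psi'(\tilde t_j)\,\rho u_j^*$. It lies in $\frac12\mathcal G$, and its Lipschitz constant is at most $c_0\theta(\|\psi''\|_\infty+4\|\psi'\|_\infty)=\theta/2$. So $f_j$ satisfies Assumption 2 and has a $(1+\theta)$-Lipschitz gradient.

Outside $A_j$ we have $\tilde t_j>1/4$, and hence $f_j=f_0$. On $\{t_j\le1/8\}$ we have $f_j=f_0+c_0\theta\rho^2$. By (25) and (26),
$$\int_{A_j}e^{f_j}\,\mathrm d\gamma\ge\tfrac12e^{c_0\theta\rho^2},\qquad\int_{A_j^c}e^{f_j}\,\mathrm d\gamma\le n^m\le e^{4c_1\theta\rho^2}.$$
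Take $c_1=\min(c_0/8,1/256)$. Then $\pi_{f_j}(A_j^c)\le2e^{-c_0\theta\rho^2/2}$, which is at most $0.1$ when $\theta^2D$ is large enough. $\square$
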